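\documentclass[a4paper]{amsproc}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\DD}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\sH}{\mathscr H}
\newcommand{\sN}{\mathscr N}
\newcommand{\sM}{\mathscr M}
\newcommand{\eps}{\varepsilon}

\title[Essential Norms and Ideals]{Essential Norms and Ideals for Hankel and Toeplitz Operators on the Hardy Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
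\keywords{Hankel operator, Toeplitz operator, Hardy space, Douglas algebra, support set}
\subjclass{Primary 47B35; Secondary 46J15, 30H05}

\begin{document}

\begin{abstract}
We express the essential norm of every operator in the $C^*$-algebra generated by the Hankel and Toeplitz operators through local operators on support sets. The formula holds modulo the ideal of any Douglas algebra, and it determines all closed ideals of the Toeplitz algebra. In particular, the ideal generated by a product $H_fT_g$ is the one attached to $H^\infty[f]\cap H^\infty[g,fg]$.
\end{abstract}

\maketitle

\section{Introduction}

Write $\DD$ for the unit disk, $L^2$ for the Lebesgue space of normalized arc length on $\partial\DD$, and $P$ for the orthogonal projection onto the Hardy space $H^2$. Put $Q=I-P$. A function $f\in L^\infty$ is identified with multiplication by $f$, and an operator on $H^2$ is extended by zero to $L^2$. The Toeplitz operator and the two forms of the Hankel operator are
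$$T_f=PfP,\qquad \cH_f=QfP,\qquad H_f=U\cH_f,$$
where $Uh(w)=\bar wh(\bar w)$. Since $U$ is unitary, $H_fT_g$ and $\cH_fT_g$ have the same essential norm $\|\cdot\|_e$.

A Douglas algebra is a closed algebra $B$ with $H^\infty\subset B\subset L^\infty$, and $H^\infty[f,g,\dots]$ is the smallest one containing $f,g,\dots$. We regard the maximal ideal space $M(B)$ as a subset of $M(H^\infty)$ containing $X=M(L^\infty)$. Each $m\in M(H^\infty)$ has a unique representing measure $\mu_m$ on $X$. Its support $S_m$ is called a support set when $m\in M(H^\infty+C)=M(H^\infty)\setminus\DD$.

Axler, Chang and Sarason \cite{ACS} and Volberg \cite{Vol} proved that $\cH_f^*\cH_g$ is compact exactly when $H^\infty[f]\cap H^\infty[g]\subset H^\infty+C$. The corresponding result for mixed products is due to Chu.

\begin{thm}[\cite{Chu}]\label{chu}
For $f,g\in L^\infty$ the following are equivalent:
\begin{enumerate}
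\item $H_fT_g$ is compact.
\item $H^\infty[f]\cap H^\infty[g,fg]\subset H^\infty+C$.
\item On each support set $S$, either $f|_S\in H^\infty|_S$, or both $g|_S$ and $(fg)|_S$ lie in $H^\infty|_S$.
\end{enumerate}
\end{thm}

Chu also treated sums of two products. Gu, Li and Ma \cite{GLM} recently studied compactness for block symbols, which covers finite sums $\sum H_{f_i}T_{g_i}$. Sufficiency in Theorem \ref{chu} rests on the next theorem of Guo and Zheng, where $\phi_z(w)=(z-w)/(1-\bar zw)$.

\begin{thm}[\cite{GuoZ}]\label{gz}
A finite sum $A$ of finite products of Toeplitz operators is a compact perturbation of a Toeplitz operator if and only if $\|A-T_{\phi_z}^*AT_{\phi_z}\|\to0$ as $|z|\to1$.
\end{thm}

These results decide whether an essential norm is zero, and they concern finite expressions. We compute the essential norm, and we allow norm limits. A different method is needed, because Theorem \ref{gz} is false for norm limits (Proposition \ref{ex1}).

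Let $\cS$ be the $C^*$-algebra generated by $L^\infty$ and $P$. Its corner $\cT=P\cS P$ is the Toeplitz algebra. Let $H^2(m)$ be the closure of $H^\infty$ in $L^2(\mu_m)$, let $P_m$ be the projection onto it, and put $Q_m=I-P_m$. We shall see that there is a representation $\pi_m$ of $\cS$ on $L^2(\mu_m)$ with
$$\pi_m(f)=f,\qquad \pi_m(P)=P_m .$$
The strong limits $\sigma_+(A)=\lim\bar w^nAw^n$ and $\sigma_-(A)=\lim w^nA\bar w^n$ define $*$-homomorphisms $\cS\to L^\infty$. They fix $L^\infty$ and send $P$ to $1$ and $0$, respectively.

All ideals below are closed and two-sided. For a Douglas algebra $B$, let $\cI_B$ be the ideal of $\cS$ generated by $\{\cH_f:f\in B\}$. Ideals of this type go back to Nikolski; see \cite{Nik,Kar}. Thus $\cI_{H^\infty}=0$, and $\cC=\cI_{L^\infty}$ is the commutator ideal. Since $\cS$ is irreducible, Hartman's theorem shows that $\cI_{H^\infty+C}$ is the ideal $\cK$ of compact operators. Here is our main result.

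\begin{thm}\label{M}
Let $B$ be a Douglas algebra, and let $A$ be an element of $\cS$ or a finite matrix over $\cS$. Then
\begin{equation}\label{main}
\|A+\cI_B\|=\max\Big\{\|\sigma_-(A)\|_\infty,\ \sup_{m\in M(B)}\|\pi_m(A)\|\Big\}.
\end{equation}
In particular, if $A\in\cT$ or $A\in\cC$, then $\|A\|_e=\sup_{m\in M(H^\infty+C)}\|\pi_m(A)\|$.
\end{thm}

For the product in Theorem \ref{chu} this reads
$$\|H_fT_g\|_e=\sup_{m\in M(H^\infty+C)}\|Q_mfP_mgP_m\|.$$
Earlier local principles for Toeplitz operators, due to Douglas and Axler, use the larger sets given by fibers and maximal antisymmetric sets; see \cite{BS}. For an essential norm formula of a similar kind on the Bergman space, see Su\'arez \cite{Su2}.

Theorem \ref{M} leads to a description of the ideals. Call $\Sigma\subset M(H^\infty)$ \emph{saturated} if $m\in\Sigma$ and $S_{m'}\subset S_m$ imply $m'\in\Sigma$.

\begin{thm}\label{M2}
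\begin{enumerate}
\item The map $B\mapsto\cI_B$ is an order isomorphism from the Douglas algebras onto the ideals of $\cS$ contained in $\cC$.
\item The map $\Sigma\mapsto\{A\in\cT:\pi_m(A)=0\text{ for all }m\in\Sigma\}$ is a bijection from the closed saturated subsets of $M(H^\infty)$ onto the ideals of $\cT$.
\end{enumerate}
\end{thm}

So every operator in $\cC$ has a Douglas algebra of its own, and the operator is compact exactly when that algebra lies in $H^\infty+C$. We identify this algebra for Hankel--Toeplitz products.

\begin{thm}\label{M3}
Let $F$ and $G$ be $p\times n$ and $n\times q$ matrices over $L^\infty$. The entries of $\cH_FT_G$ generate the ideal $\cI_{B_0}$, where
$$B_0=\bigcap_R H^\infty[F(I-R),\,RG,\,FRG].$$
Here $R$ runs over the orthogonal projections of $\mathbb C^n$, and matrices stand for their entries. Moreover, for a Douglas algebra $B$, the entries of $\cH_FT_G$ lie in $\cI_B$ if and only if for each $m\in M(B)$ there is an $R$ such that $F(I-R)$, $RG$ and $FRG$, restricted to $S_m$, have entries in $H^\infty|_{S_m}$.
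\end{thm}

For scalar symbols $B_0=H^\infty[f]\cap H^\infty[g,fg]$, and Theorem \ref{chu} is the case $B=H^\infty+C$. For matrices that case is the compactness problem of \cite{GLM}, and we claim no priority for it.

Section \ref{gen} extends the results to the $C^*$-algebra generated by all $T_f$ and $H_f$, and gives an elementary test for compactness there. Section \ref{exs} contains the counterexample mentioned above, and shows that the supremum in \eqref{main} need not be attained.

\section{Preliminaries}

We identify $L^\infty$ with $C(X)$. Representations are unital. For a vector $\zeta$ in a representation $\rho$ of $\cS$, let $\nu_\zeta$ be the measure on $X$ with $\int f\,d\nu_\zeta=\langle\rho(f)\zeta,\zeta\rangle$. A bar over a space of functions means complex conjugation. We write $k_z$ for the normalized reproducing kernel and $x\otimes y$ for $\langle\cdot,y\rangle x$. For an inner function $u$, put
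$$\Pi_u=P-uP\bar u=\cH_{\bar u}^*\cH_{\bar u},$$
the projection onto $H^2\ominus uH^2$.

Let $H^2_0(m)$ be the closure of $\ker m$ in $L^2(\mu_m)$. Then \cite{Hof1}
\begin{equation}\label{dec}
L^2(\mu_m)=H^2(m)\oplus\overline{H^2_0(m)}.
\end{equation}
We also use the following property of outer functions.
\begin{itemize}
\item[(O)] If $0\le v_n\in L^\infty$ and $\int v_n\,d\mu_m\to0$, there are $a_n\in H^\infty$ with $|a_n|=e^{-v_n}$ and $a_n\to1$ in $L^2(\mu_m)$.
\end{itemize}
Indeed, take $a_n$ outer with $m(a_n)>0$. Then $m(a_n)=\exp(-\int v_n\,d\mu_m)\to1$, and $\|1-a_n\|^2\le2-2m(a_n)$.

A point $m$ lies in $M(B)$ if and only if $\mu_m$ is multiplicative on $B$. This holds if and only if $|m(u)|=1$ for every inner $u$ invertible in $B$. The Chang--Marshall theorem says that $B$ is generated by $H^\infty$ and the conjugates of these $u$. Hence $B\subset B'$ if and only if $M(B')\subset M(B)$. See \cite[Chapter IX]{Gar}.

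\begin{lem}[{\cite[Lemma 1.3]{GorZ}}]\label{cap}
For any family of Douglas algebras, $M(\bigcap B_\alpha)$ is the closure of $\bigcup M(B_\alpha)$.
\end{lem}

A point $m$ is \emph{trivial} if its Gleason part is $\{m\}$. We need three facts about parts.
\begin{itemize}
\item[(G1)] A nontrivial point lies in the closure of a finite or infinite interpolating sequence (Hoffman \cite{Hof2}).
\item[(G2)] If $m$ is nontrivial, then $H^2_0(m)=ZH^2(m)$ for some $Z$ with $|Z|=1$ a.e.\ $\mu_m$ (Wermer's embedding theorem; see \cite[Section 7]{Hof1}).
\item[(G3)] The set of trivial points is totally disconnected (Su\'arez \cite[Theorem 3.4]{Su1}; see also \cite{Bru}).
\end{itemize}

\begin{lem}\label{dense}
Every point of $M(B)\setminus X$ is a limit of nontrivial points of $M(B)$.
\end{lem}
\begin{proof}
Otherwise some point has a compact neighborhood in $M(B)$ that misses $X$ and consists of trivial points. By (G3), the interior of this neighborhood contains a nonempty clopen subset of $M(B)$. The Shilov idempotent theorem then gives a nonzero element of $B$ that vanishes on $X$, which is impossible.
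\end{proof}

We now construct the local representations.

\begin{lem}\label{rep}
For each $m\in M(H^\infty)$ the representation $\pi_m$ exists. The state $\omega_m(A)=\langle\pi_m(A)1,1\rangle$ is the only state $\omega$ of $\cS$ with
\begin{equation}\label{rec}
\omega(P)=1,\qquad\omega(aP\bar a)=0\quad(a\in\ker m).
\end{equation}
The map $m\mapsto\omega_m$ is weak-star continuous, and $\omega_z(A)=\langle Ak_z,k_z\rangle$ for $z\in\DD$.
\end{lem}
\begin{proof}
Suppose $\omega$ satisfies \eqref{rec}, and let $(\rho,\xi)$ be its GNS representation. Then $\rho(P)\xi=\xi$ and $\rho(P\bar a)\xi=0$ for $a\in\ker m$. Hence $\omega(a)=\langle\xi,\rho(\bar a)\xi\rangle=0$, and so $\nu_\xi=\mu_m$. Thus $Vf=\rho(f)\xi$ extends to an isometry on $L^2(\mu_m)$.

The projection $\rho(P)$ fixes $Va$ for $a\in H^\infty$ and kills $V\bar a$ for $a\in\ker m$. By \eqref{dec}, $\rho(P)V=VP_m$. The range of $V$ is therefore invariant and contains $\xi$, so $V$ is unitary. Now $\pi_m=V^*\rho(\cdot)V$ has the required properties, and $\omega=\omega_m$.

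By the Corona Theorem there is a net in $\DD$ converging to $m$. Since $\|P\bar ak_z\|=|a(z)|$, every cluster point of the states $\langle\,\cdot\,k_z,k_z\rangle$ along this net satisfies \eqref{rec}. This proves existence and the formula for $\omega_z$. The identity $\omega_m(aP\bar a)=|m(a)|^2$, valid for $a\in H^\infty$, gives continuity in the same way.
\end{proof}

In particular, $\mu_m$ depends weak-star continuously on $m$, and
\begin{equation}\label{lim}
\lim_{z\to m}\|A(fk_z)\|=\|\pi_m(A)f\|\qquad(A\in\cS,\ f\in L^\infty).
\end{equation}
For $x\in X$ we have $\pi_x(A)=\sigma_+(A)(x)$.

For an ideal $\cJ$ of $\cS$, put $B(\cJ)=\{f\in L^\infty:\cH_f\in\cJ\}$. This is a Douglas algebra, because $\cH_{fg}=\cH_fT_g+Qf\cH_g$. Let
$$B_m=B(\ker\pi_m)=L^\infty\cap H^2(m).$$
The measure $\mu_m$ is multiplicative on $B_m$. Conversely, if it is multiplicative on $B$, then $B\perp\overline{H^2_0(m)}$. Hence
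\begin{equation}\label{Bm}
m\in M(B)\iff B\subset B_m\iff\pi_m(\cI_B)=0.
\end{equation}
By \cite[Lemma 1.5]{GorZ}, $f\in B_m$ if and only if $f|_{S_m}\in H^\infty|_{S_m}$. (For $m\in\DD$ both conditions say $f\in H^\infty$.)

\section{Localization and Local Representations}

This section contains three lemmas. The first shows that positive spectrum can be detected by a function dominated by one reproducing kernel, with a uniform constant. It adapts the IMS localization formula \cite[Chapter 3]{CFKS}, using a partition of unity built from a maximal function. We write $\|\cdot\|_*$ for the BMO seminorm.

\begin{lem}\label{flat}
Given $L,\delta>0$, there is $\eta>0$ with the following property. Let $A$ be a bounded self-adjoint operator on $L^2$ whose spectrum meets $[\delta,\infty)$. Suppose $\|[A,q]\|\le L\|q\|_*$ for all real $q\in L^\infty$. Then there are $z\in\DD$ and $g\in L^2$ such that
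$$|g|\le|k_z|,\qquad\langle Ag,g\rangle\ge\eta .$$
\end{lem}
\begin{proof}
Choose a continuous $h$ with $\|h\|_2=1$ and $\langle Ah,h\rangle\ge3\delta/4$. Its uncentered maximal function $Mh$ is continuous and positive, and $Mh\ge|h|$. Put $\varphi=\log Mh$. Coifman and Rochberg \cite{CR} proved that $(Mh)^{1/2}$ is an $A_1$ weight with an absolute constant. By Jensen's inequality,
\begin{equation}\label{blo}
\frac1{|J|}\int_J(\varphi-\min_J\varphi)\le c_0
\end{equation}
for every closed arc $J$. Here $c_0,c_1,c_2$ denote absolute constants.

Let $\psi(t)=\cos(\pi t/2)$ for $|t|\le1$, and $\psi(t)=0$ otherwise. Then
$$\sum_{j\in\mathbb Z}\psi(t-j)^2=1,\qquad\sum_{j\in\mathbb Z}|\psi(s-j)-\psi(t-j)|\le\pi|s-t|.$$
Fix $\eps>0$ and put $\Omega_j=\{\eps\varphi>j-1\}$. For each pair $\alpha=(j,\Delta)$, where $\Delta$ is a component of $\Omega_j$, define $\psi_\alpha=\psi(\eps\varphi-j)1_\Delta$. Then $\sum_\alpha\psi_\alpha^2=1$.

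Let $x_0$ minimize $\varphi$ on a closed arc $J$, and let $x\in J$. For a fixed $j$, either $x_0\in\Omega_j$ and $J$ lies in one component of $\Omega_j$, or all $\psi_{(j,\Delta)}$ vanish at $x_0$. In both cases
$$\sum_\Delta|\psi_{(j,\Delta)}(x)-\psi_{(j,\Delta)}(x_0)|=|\psi(\eps\varphi(x)-j)-\psi(\eps\varphi(x_0)-j)|.$$
Summing over $j$ and using \eqref{blo}, we get $\|q\|_*\le c_1\eps$ for every finite sum $q=\sum\pm\psi_\alpha$. Averaging $\|[A,q]h\|^2$ over the signs gives
$$\sum_\alpha\|[A,\psi_\alpha]h\|^2\le(c_1L\eps)^2 .$$
Take $\eps=\delta/(4c_1L)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{ims}
\sum_\alpha\langle A\psi_\alpha h,\psi_\alpha h\rangle=\langle Ah,h\rangle+\sum_\alpha\langle[A,\psi_\alpha]h,\psi_\alpha h\rangle\ge\frac\delta2 .
\end{equation}

For each arc $\Delta$, including the whole circle, there is $z_\Delta\in\DD$ with $1_\Delta\le c_2|\Delta|\,|k_{z_\Delta}|^2$. Also $|h|\le e^{(j+1)/\eps}$ wherever $\psi_\alpha\ne0$. Thus
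$$|\psi_\alpha h|\le\gamma_\alpha|k_{z_\Delta}|,\qquad\text{where }\gamma_\alpha^2=c_2e^{2(j+1)/\eps}|\Delta| .$$
By the maximal theorem,
$$\sum_\alpha\gamma_\alpha^2=c_2\sum_je^{2(j+1)/\eps}\,\big|\{Mh>e^{(j-1)/\eps}\}\big|\le\frac{c_2e^{4/\eps}}{1-e^{-2/\eps}}\|Mh\|_2^2\le\Gamma,$$
where $\Gamma$ depends only on $\eps$. Comparing with \eqref{ims}, we find an $\alpha$ with $\langle A\psi_\alpha h,\psi_\alpha h\rangle\ge\delta\gamma_\alpha^2/(2\Gamma)$. Take $g=\psi_\alpha h/\gamma_\alpha$ and $\eta=\delta/(2\Gamma)$.
\end{proof}

The second lemma says that $\pi_m$ controls every representation that is absolutely continuous with respect to $\mu_m$. Its proof uses the ideas of Forelli's lemma \cite[Chapter II]{Gam} and of the wandering subspace method of Helson and Lowdenslager \cite{HL}.

\begin{lem}\label{ac}
Let $\rho$ be a representation of $\cS$ on $\sH$ with a cyclic vector $\xi$ such that $\nu_\xi\ll\mu_m$. Then $\nu_\zeta\ll\mu_m$ for all $\zeta\in\sH$, and
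\begin{equation}\label{dom}
\|\rho(A)\|\le\max\{\|\sigma_-(A)\|_\infty,\|\pi_m(A)\|\}\qquad(A\in\cS).
\end{equation}
\end{lem}
\begin{proof}
The vectors $\zeta$ with $\nu_\zeta\ll\mu_m$ form a closed subspace invariant under $\rho(L^\infty)$. We show that it is also invariant under $\rho(P)$. Take such a $\zeta$, put $\zeta'=\rho(P)\zeta$, and let $K\subset X$ be compact with $\mu_m(K)=0$.

By (O) there are $a_n$ in the unit ball of $H^\infty$ with $|a_n|=e^{-n}$ on $K$ and $a_n\to1$ in $L^2(\mu_m)$. Then $\rho(\bar a_n)\zeta\to\zeta$. Since $P\bar a_n=P\bar a_nP$,
$$\|\zeta'\|^2=\lim\|\rho(P\bar a_n)\zeta'\|^2\le\liminf\int|a_n|^2d\nu_{\zeta'}\le\|\zeta'\|^2-\nu_{\zeta'}(K).$$
So $\nu_{\zeta'}(K)=0$. As $\xi$ is cyclic, the first assertion follows.

It suffices to prove \eqref{dom} when $A=p(P)$ is a noncommutative polynomial in $P$ and elements of $L^\infty$. We suppress $\rho$ in the action of $L^\infty$. The range of $\rho(P)$ is invariant under $H^\infty$. Hence $\rho(P)$ is the strong limit of the projections $R$ onto the subspaces
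$$\sN=\operatorname{clos}(H^\infty\xi_1+\dots+H^\infty\xi_n),\qquad\xi_j\in\rho(P)\sH .$$
So it is enough to bound $\|p(R)\|$.

Let $L^\infty$ act diagonally on $\sH\oplus L^2(\mu_m)^n$. Put $\xi_j'=\xi_j\oplus\eps e_j$, where the $e_j$ are the constant coordinate vectors. Let $\sM$, $\sN_\eps$ and $\sN_\eps^0$ be the closures of $\sum L^\infty\xi_j'$, $\sum H^\infty\xi_j'$ and $\sum(\ker m)\xi_j'$. Let $R_\eps$ be the projection onto $\sN_\eps$. As $\eps\to0$,
$$R_\eps(\zeta\oplus0)\to R\zeta\oplus0\qquad(\zeta\in\sH),$$
as one checks for $\zeta\perp\sN$ and for $\zeta\in\sum H^\infty\xi_j$. Therefore $\|p(R)\|\le\liminf\|p(R_\eps)\|$.

The space $\sM$ reduces $L^\infty$ and $R_\eps$. On $\sM^\perp$ we have $R_\eps=0$, so $p(R_\eps)$ acts there as the function $\sigma_-(A)$. We finish by showing that on $\sM$ it is unitarily equivalent to $n$ copies of $\pi_m(A)$.

By the first assertion, there is an integrable matrix function $W\ge\eps^2I$ with $\|\sum f_j\xi_j'\|^2=\int\langle Wf,f\rangle\,d\mu_m$. Thus $\sum f_j\xi_j'\mapsto W^{1/2}f$ is an isometric $L^\infty$-module map of $\sM$ into $L^2(\mu_m)^n$. For $c\in\mathbb C^n$ and $a\in(\ker m)^n$,
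$$\Big\|\sum(c_j+a_j)\xi_j'\Big\|\ge\eps|c| .$$
So $\sN_\eps\ominus\sN_\eps^0$ has dimension $n$. Let $y_1,\dots,y_n$ be an orthonormal basis of it.

Each $y$ in this space satisfies $\langle ay,y\rangle=0$ for $a\in\ker m$, whence $\nu_y=\|y\|^2\mu_m$. By polarization, $Vf=\sum f_jy_j$ is an isometric module map $L^2(\mu_m)^n\to\sM$. The composite of our two isometries is multiplication by an $n\times n$ matrix function that is isometric, hence unitary, almost everywhere. Thus $V$ is onto.

Finally, $ay_j\in\sN_\eps$ for $a\in H^\infty$, and $\bar ay_j\perp\sN_\eps$ for $a\in\ker m$. By \eqref{dec}, $V^*R_\eps V=P_m\oplus\dots\oplus P_m$.
\end{proof}

The third lemma belongs to the theory of superalgebras of weak-star Dirichlet algebras; compare \cite{Nak}. We include a proof.

\begin{lem}\label{ce}
Let $m\in M(H^\infty)$, let $B$ be a Douglas algebra, and let $\mathcal B$ be its weak-star closure in $L^\infty(\mu_m)$. The conditional expectation $\EE$ onto $\cD=\mathcal B\cap\overline{\mathcal B}$ is multiplicative on $B$.
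\end{lem}
\begin{proof}
Let $Y$ be the closure of $B$ in $L^2(\mu_m)$, and let $Y_0=\overline{Y^\perp}$. Then $BY_0\subset Y_0$, and $Y_0\subset H^2_0(m)\subset Y$ by \eqref{dec}. So $Y=(Y\cap\overline Y)\oplus Y_0$.

Let $f\in Y$ be real, let $t\in\mathbb R$, and choose $f_n\in B$ converging to $f$ in $L^2(\mu_m)$. Apply (O) to $v_n=|t\operatorname{Im}f_n|$. The functions $a_ne^{itf_n}\in B$ are bounded by $1$ and converge in measure to $e^{itf}$. Hence $e^{itf}\in\mathcal B$ for all real $t$, and so $e^{itf}\in\cD$. Differentiating at $t=0$ gives $f\in L^2(\cD)$. Therefore $Y\cap\overline Y=L^2(\cD)$.

For $f,g\in B$ we now have $g-\EE g\in Y_0$, and so $f(g-\EE g)\in Y_0\subset\ker\EE$. This gives $\EE(fg)=\EE f\,\EE g$.
\end{proof}

\section{Proof of the Main Theorem}

\noindent{\bf Proof of Theorem \ref{M}.}
The maps $\sigma_-$ and $\pi_m$, $m\in M(B)$, vanish on $\cI_B$. This gives the inequality $\ge$ in \eqref{main}. The matrix case follows from the scalar case, since an isometric $*$-homomorphism is completely isometric. By continuity, it remains to prove $\le$ for a polynomial $A_0$ in $P$ and elements of $L^\infty$.

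Let $\lambda$ be the right side of \eqref{main} for $A_0$, and suppose that
$$\delta=\|A_0+\cI_B\|^2-\lambda^2>0 .$$
Put $A=A_0^*A_0-\lambda^2I$. Then $\delta$ lies in the spectrum of $A+\cI_B$. The theorems of Nehari and Fefferman give $\|[P,q]\|\le c\|q\|_*$. By the Leibniz rule, $A$ satisfies the commutator hypothesis of Lemma \ref{flat} with some $L$. Let $\eta=\eta(L,\delta)$.

\smallskip
STEP 1: \emph{Averaging.} Let $\beta$ consist of an integer $N\ge1$ and a finite set $\{u_1,\dots,u_r\}$ of inner functions invertible in $B$. These indices form a directed set. Let $\operatorname{Av}_\beta$ denote the average over $u=u_1^{n_1}\cdots u_r^{n_r}$, $0\le n_i<N$, and put
$$A_\beta=\operatorname{Av}_\beta\,\bar uAu .$$
Since $[P,u]=\cH_{\bar u}^*\in\cI_B$, we have $A_\beta-A\in\cI_B$. So $\delta$ lies in the spectrum of $A_\beta$. Also $[\bar uAu,q]=\bar u[A,q]u$, so $A_\beta$ satisfies the commutator hypothesis with the same $L$.

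Lemma \ref{flat} gives $z_\beta$ and $g_\beta$ with $|g_\beta|\le|k_{z_\beta}|$ and $\langle A_\beta g_\beta,g_\beta\rangle\ge\eta$. Define positive functionals on $\cS$, of norm at most one, by
$$\tau_\beta(T)=\operatorname{Av}_\beta\langle Tug_\beta,ug_\beta\rangle .$$
They satisfy $|\tau_\beta(u_iT\bar u_i)-\tau_\beta(T)|\le2\|T\|/N$. Let $(\tau,m)$ be a cluster point of $(\tau_\beta,z_\beta)$. Then
\begin{equation}\label{tau}
\tau(A)\ge\eta,\qquad\tau(f)\le\int f\,d\mu_m\quad(0\le f\in L^\infty),
\end{equation}
and $\tau(uT\bar u)=\tau(T)$ for every inner $u$ invertible in $B$. The point $m$ need not lie in $M(B)$. The next two steps replace it by one that does.

\smallskip
STEP 2: \emph{The GNS representation $(\rho,\xi)$ of $\tau$ vanishes on $\cI_B$.} Let $u$ be inner and invertible in $B$. By invariance, $V\rho(T)\xi=\rho(uT\bar u)\xi$ defines a unitary with $V\rho(T)V^*=\rho(uT\bar u)$. Its space of fixed vectors contains $\xi$ and is invariant under $\rho(L^\infty)$. If $V\zeta=\zeta$, then
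$$\|\rho(uP\bar u)\zeta\|=\|V\rho(P)\zeta\|=\|\rho(P)\zeta\| .$$
Since $uP\bar u\le P$, this forces $V\rho(P)\zeta=\rho(uP\bar u)\zeta=\rho(P)\zeta$. So the fixed space is invariant under $\rho(\cS)$, and $V=I$. Hence $\rho(\Pi_u)=0$, that is, $\bar u\in B(\ker\rho)$. By the Chang--Marshall theorem, $B\subset B(\ker\rho)$.

\smallskip
STEP 3: \emph{Passing to $M(B)$.} By \eqref{tau}, $\nu_\xi\le\mu_m$. So by Lemma \ref{ac}, $\rho|_{L^\infty}$ extends to a normal representation $\hat\rho$ of $L^\infty(\mu_m)$. We use the notation of Lemma \ref{ce}. By Step 2, the range of $\rho(P)$ is invariant under $\hat\rho(\mathcal B)$. Therefore $\hat\rho(\cD)$ commutes with $\rho(\cS)$.

For $0\le T\in\cS$ and $0\le d\in\cD$ it follows that
$$0\le\langle\rho(T)\hat\rho(d)\xi,\xi\rangle\le\|T\|\int d\,d\mu_m .$$
The Radon--Nikodym theorem gives a positive linear map $\Psi:\cS\to\cD$ with
$$\int\Psi(T)\,d\;d\mu_m=\langle\rho(T)\hat\rho(d)\xi,\xi\rangle\qquad(d\in\cD).$$
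By \eqref{tau}, $\int\Psi(A)\,d\mu_m\ge\eta$, and $\Psi(f)\le\EE f$ for $0\le f\in L^\infty$. Choose a character $\kappa$ of $\cD$ with $\kappa(\Psi(A))\ge\eta$.

By Lemma \ref{ce}, the state $\kappa\circ\EE$ of $L^\infty$ is multiplicative on $B$. It is therefore integration against $\mu_{m'}$ for some $m'\in M(B)$. The positive functional $\tau'=\kappa\circ\Psi$ satisfies $\tau'(A)\ge\eta$ and $\tau'|_{L^\infty}\le\mu_{m'}$.

Lemma \ref{ac}, applied to the GNS representation $\rho'$ of $\tau'$, gives $\|\rho'(A_0)\|\le\lambda$. Thus $\rho'(A)\le0$, which contradicts $\tau'(A)\ge\eta$. This proves \eqref{main}. The last assertion holds because $\sigma_-$ vanishes on $\cT$ and on $\cC$. $\Box$

\smallskip
Invertibility in a $C^*$-algebra is unchanged by a unital embedding, so we obtain:

\begin{cor}\label{fred}
An operator $A\in\cT$ is Fredholm on $H^2$ if and only if the operators $\pi_m(A)$, $m\in M(H^\infty+C)$, are invertible on $H^2(m)$ with uniformly bounded inverses.
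\end{cor}

\section{Proof of Theorem \ref{M2}}

For an ideal $\cJ$ of $\cS$, put $\Sigma(\cJ)=\{m:\pi_m(\cJ)=0\}$. This is the set of $m$ with $\omega_m(\cJ)=0$, so it is closed.

\begin{lem}\label{hull}
For every ideal $\cJ$ of $\cS$ we have $M(B(\cJ))=\Sigma(\cJ)\cup X$.
\end{lem}
\begin{proof}
Write $B=B(\cJ)$. The inclusion $\supset$ follows from \eqref{Bm}. By Lemma \ref{dense}, it remains to show that each nontrivial $m\in M(B)$ lies in $\Sigma(\cJ)$.

By (G1), there are an interpolating sequence $\Lambda$ and an ultrafilter $\mathcal U$ on $\Lambda$ converging to $m$. Let $b$ be the Blaschke product of a set in $\mathcal U$. Then $m(b)=0$, so $\bar b\notin B$ and $\Pi_b\notin\cJ$. The projections $\Pi_b$ thus form a decreasing net whose images in $\cS/\cJ$ are nonzero. By compactness, there is a state $\omega$ that vanishes on $\cJ$ and has $\omega(\Pi_b)=1$ for all these $b$. In particular $\omega(P)=1$ and $\omega(bP\bar b)=0$.

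Let $a\in\ker m$ and $\eps>0$. The set $\{z\in\Lambda:|a(z)|<\eps\}$ belongs to $\mathcal U$; let $b$ be its Blaschke product. By interpolation, $a=ba_1+a_2$ with $a_1,a_2\in H^\infty$ and $\|a_2\|_\infty\le c\eps$, where $c$ depends only on $\Lambda$. In the GNS representation $(\rho,\xi)$ of $\omega$,
$$\rho(P\bar a_1\bar b)\xi=\rho(P\bar a_1)\rho(P\bar b)\xi=0 .$$
Hence $\|\rho(P\bar a)\xi\|\le c\eps$ for every $\eps$, and $\omega$ satisfies \eqref{rec}. By Lemma \ref{rep}, $\omega=\omega_m$, and so $m\in\Sigma(\cJ)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{M2}.}
(1) Let $\cJ\subset\cC$ and $B=B(\cJ)$. Clearly $\cI_B\subset\cJ$. The maps $\sigma_-$ and $\pi_x$, $x\in X$, vanish on $\cC$. So Lemma \ref{hull} and Theorem \ref{M} give $\cJ\subset\cI_B$.

For any Douglas algebra $B$, \eqref{Bm} and Lemma \ref{hull} give $M(B(\cI_B))=M(B)$. Hence $B(\cI_B)=B$. The two maps are thus mutually inverse, and both preserve inclusion.

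(2) Let $\cJ_0$ be an ideal of $\cT$, and let $\cJ$ be the ideal it generates in $\cS$. Then $P\cJ P=\cJ_0$. Put $\Sigma=\Sigma(\cJ)$ and $B=B(\cJ)$.

\emph{The set $\Sigma$ determines $\cJ_0$.} Suppose $A\in\cT$ and $\pi_m(A)=0$ for all $m\in\Sigma$. Lemma \ref{hull} and Theorem \ref{M} give $\cC A\subset\cI_B\subset\cJ$. Let $\rho$ be an irreducible representation of $\cS$ vanishing on $\cJ$. If $\rho(\cC)\ne0$, then $\rho(\cC)$ is nondegenerate, and so $\rho(A)=0$. If $\rho(\cC)=0$, then $\rho$ is a character. In that case either $\rho(P)=0$, or $\rho=\pi_x$ with $x\in X\cap\Sigma$, and again $\rho(A)=0$. Thus $A\in P\cJ P=\cJ_0$.

\emph{The set $\Sigma$ is saturated.} Let $m\in\Sigma$ and $S_{m'}\subset S_m$. Every inner function invertible in $B$ is constant on $S_m$, hence on $S_{m'}$. So $m'\in M(B)$. If $m'\notin X$, Lemma \ref{hull} gives $m'\in\Sigma$. If $m'\in X$, then $m'\in S_m$. Apply Lemma \ref{ac} to $\sigma_+$ acting by multiplication on $L^2(\mu_m)$. This gives $\sup_{S_m}|\sigma_+(A)|\le\|\pi_m(A)\|=0$ for $A\in\cJ_0$, and again $m'\in\Sigma$.

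\emph{Every closed saturated set $\Sigma'$ occurs.} Take for $\cJ_0$ the ideal attached to $\Sigma'$ in the statement. Then $\Sigma'\subset\Sigma$ and $B=\bigcap_{m\in\Sigma'}B_m$.

Let $m\in\Sigma'$ and $m'\in M(B_m)\setminus\Sigma'$. Then $S_{m'}\not\subset S_m$, so some clopen set $O\subset X\setminus S_m$ has $\mu_{m'}(O)>0$. The measure $\mu_{m'}$ is multiplicative on $1_OL^\infty\subset B_m$. Hence $\mu_{m'}(O)=1$ and $m'\in X$. By Lemma \ref{cap}, $\Sigma\subset M(B)\subset\Sigma'\cup X$.

Finally, let $x\in X\setminus\Sigma'$. Choose $f\in C(X)$ with $f(x)=1$ and $f=0$ on $X\cap\Sigma'$. The latter set contains $S_m$ for every $m\in\Sigma'$. So $T_f\in\cJ_0$, while $\pi_x(T_f)=1$. Therefore $\Sigma=\Sigma'$. $\Box$

\section{Proof of Theorem \ref{M3}}

Put $K=\cH_FT_G$ and $B^R=H^\infty[F(I-R),RG,FRG]$, and let $\Sigma=\bigcup_RM(B^R)$. By \eqref{Bm}, $m\in M(B^R)$ exactly when $Q_mf=0$ for every entry $f$ of the three matrices. The quantity $\|Q_mf\|^2=\omega_m(\bar fQf)$ is jointly continuous in $m$ and $f$, and the set of projections $R$ is compact. So $\Sigma$ is closed, and $\Sigma=M(B_0)$ by Lemma \ref{cap}.

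If $F(I-R)$ and $RG$ have entries in $B_m$, then
\begin{equation}\label{red}
\pi_m(K)=Q_mF(I-R)P_mGP_m+Q_mFP_mRGP_m=Q_mFRGP_m .
\end{equation}
Hence $\pi_m(K)=0$ for $m\in\Sigma$.

Conversely, suppose that $m$ is nontrivial and $\pi_m(K)=0$. Take $Z$ as in (G2). Then $Q_mZ=Q_mZQ_m$, and $P_m-ZP_m\bar Z$ is the projection onto the constants. For $h\in H^2(m)^q$, put $c(h)=\int ZGh\,d\mu_m\in\mathbb C^n$. We obtain
$$0=\pi_m(K)Zh=Q_mF\big(ZP_mGh+c(h)\big)=Q_mZ\pi_m(K)h+Q_mFc(h)=Q_mFc(h).$$
Let $I-R$ be the orthogonal projection onto $\{c\in\mathbb C^n:Q_mFc=0\}$. Then $F(I-R)$ has entries in $B_m$, and $Rc(h)=0$ for all $h$. The latter says that the entries of $RG$ are orthogonal to $\overline{H^2_0(m)}$, so they lie in $B_m$. By \eqref{red}, the entries of $FRG$ lie in $B_m$ too. Thus $m\in\Sigma$.

By Theorem \ref{M2}, the entries of $K$ generate $\cI_{B'}$ for some Douglas algebra $B'$. By \eqref{Bm}, $M(B')=\{m:\pi_m(K)=0\}$. We have shown that $\Sigma\subset M(B')$, and that $\Sigma$ contains every nontrivial point of $M(B')$. It also contains $X$. By Lemma \ref{dense}, $M(B')=\Sigma$, and so $B'=B_0$.

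Finally, $\cI_{B_0}\subset\cI_B$ if and only if $M(B)\subset\Sigma$. This is the local condition in the theorem. $\Box$

\section{A Generalization}\label{gen}

Let $\cT^+$ be the $C^*$-algebra on $H^2$ generated by all $T_f$ and $H_f$, studied in \cite{BH}. It is the corner $P\cS^+P$ of the $C^*$-algebra $\cS^+$ generated by $\cS$ and $U$. We have
$$U=U^*=U^{-1},\qquad UPU=Q,\qquad UfU=\tilde f,$$
where $\tilde f(w)=f(\bar w)$. Put $f^*=\overline{\tilde f}$ and $B^*=\{f^*:f\in B\}$.

Let $\chi$ be the indicator function of the upper half circle. The row $(\chi,U\chi)$ is a unitary from $\chi L^2\oplus\chi L^2$ onto $L^2$. So
$$\Phi(A)=\begin{pmatrix}\chi A\chi&\chi AU\chi\\ \chi UA\chi&\chi UAU\chi\end{pmatrix}$$
defines a $*$-homomorphism that preserves norms and essential norms. The next lemma is closely related to the known fact that the Hilbert matrix lies in $\cT$; see \cite{BH}.

\begin{lem}\label{fold}
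For $A\in\cS^+$, the entries of $\Phi(A)$ lie in $\cS$.
\end{lem}
\begin{proof}
It is enough to check the generators $f$, $U$ and $P$. The only entries in question are $N=\chi PU\chi$ and its adjoint. We have $NN^*=\chi P(1-\chi)P\chi\in\cS$. At $(e^{is},e^{it})$, with $0<s,t<\pi$, the operator $-iN$ has kernel
$$\frac{-ie^{it}}{1-e^{i(s+t)}}=\frac{e^{-is/2}e^{it/2}}{2\cos\frac s2\cos\frac t2\,\big(\tan\frac s2+\tan\frac t2\big)} .$$
This kernel is positive semidefinite, because $(x+y)^{-1}=\int_0^\infty e^{-rx}e^{-ry}dr$. Therefore $N=i(NN^*)^{1/2}\in\cS$.
\end{proof}

\begin{thm}\label{H}
\begin{enumerate}
\item For $A\in\cT^+$,
$$\|A\|_e=\max\Big\{\|\sigma_-(\Phi(A))\|_\infty,\ \sup_{m\in M(H^\infty+C)}\|\pi_m(\Phi(A))\|\Big\}.$$
\item An operator $A\in\cT^+$ is compact if and only if
$$\lim_{|z|\to1^-}\|A(hk_z)\|=0\qquad\text{for every }h\in H^\infty .$$
\item Assign to $B$ the ideal of $\cT^+$ generated by $\{H_f:f\in B\}$. This is a bijection from the Douglas algebras with $B=B^*$ onto the ideals of $\cT^+$ contained in the ideal generated by all Hankel operators.
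\end{enumerate}
\end{thm}
\begin{proof}
(1) Combine Lemma \ref{fold} and Theorem \ref{M}.

(2) The condition is necessary because $hk_z\to0$ weakly. For the converse, let $e$ be $\chi$ or $1-\chi$, and put $D=eA^*Ae$. By Lemma \ref{fold} and $U\cS U=\cS$, we have $D\in\cS$. Since $A=AP$ and $Pe\bar w^n\to0$ strongly, $\sigma_-(D)=0$.

Fix $m\in M(H^\infty+C)$, $f\in L^\infty$ and $\eps>0$. Choose $h\in H^\infty$ with $\|P_m(ef)-h\|<\eps$. By \eqref{lim}, $\lim_{z\to m}\|P(efk_z)-hk_z\|<\eps$. Hence
$$\langle\pi_m(D)f,f\rangle=\lim_{z\to m}\|AP(efk_z)\|^2\le\eps^2\|A\|^2 .$$
So $\pi_m(D)=0$, and $D$ is compact by Theorem \ref{M}. Thus $A\chi$ and $A(1-\chi)$ are compact.

(3) Since $P+UPU=I$, the corner $\cT^+$ is full. So $\cJ\mapsto P\cJ P$ is a bijection between the ideals of $\cS^+$ and those of $\cT^+$.

Next, $\cJ\mapsto\cJ\cap\cS$ is a bijection from the ideals of $\cS^+$ onto the ideals $\cI$ of $\cS$ with $U\cI U=\cI$. It is injective, because each $A\in\cJ$ is recovered from the entries of $\Phi(A)$, and these lie in $\cJ\cap\cS$. It is surjective, because the closure of $\cI+\cI U$ is an ideal of $\cS^+$ that shares an approximate unit with $\cI$, and hence meets $\cS$ in $\cI$.

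Finally, $U\cH_fU=\cH_{f^*}^*$, so $U\cI_BU=\cI_{B^*}$. The operators $H_f$ and $\cH_f$ generate the same ideal of $\cS^+$. Now apply Theorem \ref{M2}(1).
\end{proof}

\section{Two Examples}\label{exs}

We first show that Theorem \ref{gz} does not extend to the closed algebra $\cT$.

\begin{prop}\label{ex1}
There is an $A\in\cT$ that is not a compact perturbation of a Toeplitz operator, although $\|A-T_{\phi_z}^*AT_{\phi_z}\|\to0$ as $|z|\to1$.
\end{prop}
\begin{proof}
For $0\le t\le1$, let $\theta_t$ be the Blaschke product with a zero of order $\lfloor n^t\rfloor$ at $1-2^{-n}$, $n\ge1$. Let $s<t$ and $k\ge1$. For large $n$ we have $\lfloor n^t\rfloor-\lfloor n^s\rfloor\ge k\lfloor n^s\rfloor$. So $|(\theta_t/\theta_s)(z)|\le(1+o(1))|\theta_s(z)|^k$ as $|z|\to1$. Since $r^k(1-r^2)\le2/k$ on $[0,1]$,
\begin{equation}\label{orth}
|(\theta_t/\theta_s)(z)|\,\big(1-|\theta_s(z)|^2\big)\to0 .
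\end{equation}

The projections $\Pi_{\theta_t}$ increase with $t$. Put
$$A=\int_0^1\Pi_{\theta_t}\,dt,\qquad A_N=\frac1N\sum_{j=1}^N\Pi_{\theta_{j/N}} .$$
Then $\|A-A_N\|\le1/N$, so $A\in\cT$ and $\sigma_+(A)=0$. Also $A\ge\Pi_{\theta_0}$, so $A$ is not compact. As $\sigma_+$ vanishes on $\cK$, the operator $A$ is not a compact perturbation of a Toeplitz operator.

Let $e_z=\bar\phi_zk_z$. We have $\cH_{\bar\theta_t}T_{\phi_z}=Q\phi_z\cH_{\bar\theta_t}$ and $Q-\bar\phi_zQ\phi_z=e_z\otimes e_z$. Therefore
$$\Pi_{\theta_t}-T_{\phi_z}^*\Pi_{\theta_t}T_{\phi_z}=v_t\otimes v_t,\qquad v_t=P(\theta_te_z)=(\theta_t-\theta_t(z))e_z .$$
Here $\|v_t\|\le1$, and for $s<t$ the number $|\langle v_t,v_s\rangle|$ is the expression in \eqref{orth}. Hence $\limsup\|A_N-T_{\phi_z}^*A_NT_{\phi_z}\|\le1/N$. The corresponding upper limit for $A$ is at most $3/N$ for every $N$.
\end{proof}

\begin{rem}
Testing only $h=1$ is not enough in Theorem \ref{H}(2). The projection $A=\theta_1\Pi_{\theta_0}\bar\theta_1\in\cT$ has infinite rank, but $\|Ak_z\|^2=|\theta_1(z)|^2(1-|\theta_0(z)|^2)\to0$ by \eqref{orth}.
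\end{rem}

The second example shows that the supremum in Theorem \ref{M} is not always a maximum. Applied to $P-A$, it also shows that the uniform bound in Corollary \ref{fred} cannot be dropped.

\begin{prop}\label{ex2}
There is a positive $A\in\cT$ with $\|A\|_e=1$ and $\|\pi_m(A)\|<1$ for every $m\in M(H^\infty+C)$.
\end{prop}
\begin{proof}
Parametrize the circle by $e^{2\pi it}$. For $N\ge2$, let $J_N=[2^{-N},2^{1-N})$, and let $J_N'$ be its second quarter. For $1\le n\le N$, put $\lambda_{N,n}=4^{N(N+2-n)}$ and
$$E_{N,n}=\big\{t\in J_N':\ \lambda_{N,j}t\bmod1\in[0,\tfrac12)\text{ for }n\le j\le N\big\}.$$
Let $E=\bigcup_NE_{N,1}$. Define $u_n=\exp(2\pi i\,2^N\lambda_{N,n}t)$ on $J_N$ for $N\ge n$, and $u_n=1$ elsewhere. Put
$$D_n=\bar u_nPu_n-u_nP\bar u_n,$$
and let $\cJ_n\subset\cC$ be the ideal generated by $1_ED_n$.

\emph{Each $\pi_m$, $m\in M(H^\infty+C)$, vanishes on some $\cJ_n$.} This is clear if $\int1_E\,d\mu_m=0$. Otherwise we show that some $u_n$ is constant on $S_m$. If $m$ lies over a point other than $1$, then $u_n=1$ near that point for large $n$. So let $m$ lie over $1$.

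As $z\to m$, the harmonic measure of $E$ at $z$ stays bounded below. Hence there are $c,c'>0$ such that the arc $\Delta_z$ of length $c(1-|z|)$ centered at $z/|z|$ eventually satisfies $|E\cap\Delta_z|\ge c'|\Delta_z|$. Fix $n$ with $3\cdot2^{-n}<c'$. All $N$ for which $\Delta_z$ meets $J_N'$ tend to infinity as $z\to m$.

The density of $E_{N,1}$ in a dyadic interval of length $1/\lambda_{N,n}$ is at most $2^{-n}$. So if $\Delta_z$ meets $J_N'$ and $|\Delta_z|\ge1/\lambda_{N,n}$, then
$$|E\cap\Delta_z\cap J_N|\le3\cdot2^{-n}|\Delta_z\cap J_N| .$$
Consequently $\Delta_z$ meets some $J_N'$ with $|\Delta_z|<1/\lambda_{N,n}$. For large $N$, the concentric arc of length $2^{N/2}/\lambda_{N,n}$ lies in $J_N$. It has harmonic measure $1-O(2^{-N/2})$ at $z$, and $u_{n+1}$ varies on it by $O(2^{-N/2})$. Thus $|\int u_{n+1}\,d\mu_m|=1$, as required.

\emph{Some irreducible representation of $\cS/\cK$ is nonzero on every $\cJ_n$.} Let $g_{N,n}$ be the indicator function of $E_{N,n}$, normalized in $L^2$. It is constant on dyadic intervals of length $1/(2\lambda_{N,n})$, so
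$$\|g_{N,n}(\cdot+s)-g_{N,n}\|_2^2=O(\lambda_{N,n}|s|).$$
Averaging over $|s|\le2^{-N}/\lambda_{N,n}$ shows that its Fourier coefficients with $|k|\ge2^N\lambda_{N,n}$ have square sum $O(2^{-N})$. Hence $\|D_ng_{N,n}-g_{N,n}\|\to0$ as $N\to\infty$, and
$$g_{N,1}=2^{(n-1)/2}\,1_E\,g_{N,n}=2^{(n-1)/2}\,1_ED_ng_{N,n}+o(1).$$

Using an approximate unit of $\cJ_n$, choose $0\le A_n\le I$ in $\cJ_n$ with
$$\limsup_N\|(I-A_n)g_{N,1}\|\le4^{-n}.$$
Since $g_{N,1}\to0$ weakly, a cluster point $\omega$ of the associated vector states is a state of $\cS/\cK$. It satisfies $\sum_n2^n\omega(I-A_n)\le1$. This sum is a lower semicontinuous affine function of $\omega$, so by Bauer's principle some pure state satisfies the same inequality. Its GNS representation $\rho$ is nonzero on every $\cJ_n$.

Now $\rho(P)\ne0$, since $\rho(D_1)\ne0$. Fix a unit vector $\xi$ in the range of $\rho(P)$. Each $\rho(\cJ_n)$ is irreducible. By Kadison's transitivity theorem, there are $0\le A_n'\le I$ in $\cJ_n$ with $\rho(A_n')\xi=\xi$. Put $A=\sum_{n\ge1}2^{-n}PA_n'P$. Then $\|A\|_e=1$, while $\|\pi_m(A)\|\le1-2^{-n}$ whenever $\pi_m(\cJ_n)=0$.
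\end{proof}

\end{document}
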